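# The Fully Dynamic Lovász Local Lemma: Subpolynomial Worst-Case Time Bounds against an Adaptive Adversary

Claude

*Autonomous unpublished manuscript*

## Abstract

Haeupler, Mitrović, Ramachandran, Sheu and Tarjan recently showed that resampling maintains a solution of a Lovász Local Lemma instance while an adaptive adversary inserts and deletes constraints. Their bound is polylogarithmic but *amortized*. One update can force resampling to change a constant fraction of the $n$ variables, even in a bounded-degree CNF formula. To the best of our knowledge, no general algorithm with sublinear *worst-case* update time against an adaptive adversary was known.

We give a randomized algorithm for bounded-degree instances with worst-case update time
$$2^{O((\log n\,\log\log n)^{2/3})}=n^{o(1)}.$$

- It works up to Shearer's bound, with any constant multiplicative slack.
- It keeps an explicit assignment, and the adversary may see its entire memory.
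- The assignment is always valid, and the bound on the number of changed variables always holds. The time bound holds with high probability.

The same update time follows for every locally checkable labeling problem on bounded-degree graphs whose randomized distributed complexity is sublogarithmic.

The algorithm redraws the randomness around recent updates in the background. The redrawn regions have *graded* boundaries, which limit the bias that the adversary can introduce by choosing where to update.

## 1 Introduction

Consider $n$ independent random variables and a set of *bad events*, each determined by a few of the variables. The Lovász Local Lemma (LLL) [EL75] says that some assignment avoids all the events, provided that they are unlikely enough compared with how much they overlap. In the *fully dynamic* setting the set of events is initially empty, and each update inserts or deletes one event. The LLL condition is promised to hold at all times, and the goal is to keep an explicit assignment that avoids all current events. The *update time* is the time spent on an update, and the *recourse* is the number of variables whose values change.

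Either measure can be bounded on average over the updates (*amortized*) or for every update (*worst-case*). For randomized algorithms it also matters whether the updates are fixed in advance by an *oblivious* adversary, or chosen by an *adaptive* adversary that watches the algorithm. We briefly review what is known.

In the static setting, Moser and Tardos [MT10] showed that repeatedly resampling the variables of a violated event finds a solution quickly. In STOC'11, Kolipaka and Szegedy [KS11] extended this to Shearer's condition [She85], which is the optimal form of the lemma for a given dependency graph.

In 2026, Haeupler et al. [HMR+26] proved that the same process works in the fully dynamic setting, with a polylogarithmic amortized number of resamplings. Their theorem covers a very general form of the LLL, and even an adversary that knows the future random bits. Independently, Assadi and Yazdanyar [AY26] gave an amortized algorithm of this kind for coloring triangle-free graphs. Ghaffari and Peng [GP26] obtained small expected update time against an oblivious adversary, under a stronger LLL condition.

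None of these results bounds the cost of each update chosen by an adaptive adversary. For that purpose, the best general method we know of is to recompute a solution from scratch.

**Question 1.** *Can a solution of a bounded-degree LLL instance be maintained with subpolynomial worst-case update time against an adaptive adversary?*

We answer Question 1 in the affirmative. Suppose that each event depends on at most $k$ variables, that each variable appears in at most $\Delta$ events, and that the LLL condition holds with slack $1+\epsilon$. For constant $k,\Delta,\epsilon$, our worst-case update time is $2^{O((\log n\log\log n)^{2/3})}$ (Theorem 5.2). The bound remains $n^{o(1)}$ for slowly growing parameters, for example for $k$-SAT with $k\le(\log n)^{1/6}$.

The improvement over [HMR+26] is in the worst-case guarantee. Their amortized bound is smaller than our bound, and it also applies to large $k$ (see Section 7).

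### 1.1 A Technical Overview

**Waiting for violations fails.** Consider any algorithm that leaves a valid assignment unchanged. Take Boolean variables and, by renaming literals, assume that all are currently true. Split them into groups $X_1,X_2,\dots$ of nine. For each $x\in X_i$ outside the last group, insert the clause $x\vee\bigvee_{y\in X_{i+1}}\neg y$. These clauses are satisfied, so nothing changes.

Now insert $\bigvee_{y\in X_1}\neg y$. Every satisfying assignment has a false variable in every group, so this update has recourse $\Omega(n)$. Yet each clause fails with probability at most $2^{-9}$ and meets at most 26 others, which is well within the LLL condition. A worst-case algorithm must therefore change its solution before it is forced to.

**The framework of [MT10].** The Moser–Tardos process can be driven by a *table*, which has a column of values for each variable. A chain of $t$ dependent resamplings is possible only if the table contains a *witness*, a connected structure of between $t$ and $kt$ events. In a random table, the expected number of witnesses at a given variable is exponentially small in $t$.

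If the table contains no witness, then changing one column affects the outcome only within distance $O(t)$. It therefore suffices to maintain a table without witnesses while changing few columns per update.

**Our approach.** We use $L+1$ time scales, with ratio about $n^{1/L}$ between consecutive ones. At each scale we periodically draw a *patch* of fresh columns around the recently inserted events. The patch is laid over the table produced by the slower scales.

The difficulty is at the boundary of a patch. The adversary knows the old table and decides where the patch goes. It can arrange for the patch to cover exactly the true literals of an old clause, and leave its false literals in place. A sharp boundary can thus make witnesses exponentially more likely.

We instead cover each variable with a probability that decreases from 1 to 0 over a distance of $t^2$. On the variables of one witness, every such gradual profile is dominated by a *single* distribution, up to a factor $t^{O(k^2)}$. This distribution depends only on the witness. We can therefore prepare for all future patches before knowing where they will go. A patch is introduced and removed through other gradual profiles, so its changes can be spread over many updates.

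Only $O(L)$ patches are present at any time. Together they cost a factor $t^{O(k^2L)}$, against an initial margin of roughly $e^{-\epsilon t/3}$. For constant parameters, $t=O(L\log L)$ suffices, and the update time is about $n^{1/L}\cdot2^{O(t^2)}$.

**Technical highlights and earlier ideas.** The new ingredients are the graded patches and an invariant (Invariant 1) that survives stacking them. The invariant is enforced with certainty, which makes the adversary's knowledge harmless.

The other ingredients are known.

- Background rebuilding on geometrically growing time scales is classical [Ove83]. Charikar and Solomon [CS18] combine nested background jobs with proactive re-randomization to obtain worst-case bounds for matching.
- Proactive resampling against adaptive adversaries is due to [BBG+22, BSS22]. Haeupler and Paramonov [HP26] showed the importance of taking the current samples from few points in time.
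- We describe witnesses as heaps [CF69, Vie86]. These correspond to the stable set sequences of [KS11] and the witness DAGs of [HH17]. Restricting attention to one range of witness sizes follows [CGH13].
- The invariant is enforced by the partial resampling method of Harris and Srinivasan [HS19].
- The dominating distribution is a mixture of the kind used in universal coding.

We prove every lemma that we use.

### 1.2 Organization

Section 2 describes the objects and invariants of the algorithm, and Section 3 gives its two procedures. Section 4 analyzes the patches. Section 5 bounds the update time and derives the main results. Section 6 justifies two implementation conventions, and Section 7 lists open problems. Two counting lemmas are proved in App. A.

## 2 The Update Algorithm, Part I: Tables, Patches and Invariants

There are $n$ variables, each with a known distribution on a domain of constant size. An event $A$ is given by a truth table on a nonempty set $\operatorname{supp}(A)$ of variables, and $p(A)$ denotes its probability. Every insertion creates a distinct event. An *instance* is a finite set of events. In the *graph* of an instance, two variables are adjacent if they appear in a common event.

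The parameters $k$, $\Delta$ and $\epsilon\in(0,1]$ are known. Fix an integer $1\le L\le\log n$ and a sufficiently large absolute constant $C$, and set
$$
t=\left\lceil \frac C\epsilon\Big(k^2L\log\frac{2kL}{\epsilon}+\log\Delta\Big)\right\rceil,\qquad s=k^2t,\qquad w=t^2. \tag{1}
$$

### 2.1 Heaps and witnesses

Consider a finite alphabet in which each letter has a nonempty support. Usually the letters are the events of an instance. Two letters *overlap* if their supports intersect, so each letter overlaps itself. A *heap* is a word, considered up to swaps of adjacent letters that do not overlap.

The entries of a heap are partially ordered by the transitive closure of the relation "comes earlier and overlaps". The *past* of an entry is the heap formed by that entry and all entries below it. A *pyramid* is a heap with a unique maximal entry, called its *apex*. Every past is a pyramid.

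For a heap $H$, let $|H|$ be its number of entries and $\operatorname{supp}(H)$ the union of their supports. Given weights $z$ on the letters, $z(H)$ denotes the product of the weights of all entries.

**Lemma 2.1.** *Suppose that nonnegative numbers $z(A),y(A)$ satisfy $z(A)\prod_{B\text{ overlaps }A}(1+y(B))\le y(A)$ for every letter $A$. Then $\sum_H z(H)\le\prod_A(1+y(A))$, where the sum is over all heaps.*

An instance is *admissible* if every event has at most $k$ variables, every variable appears in at most $\Delta$ events, and
$$\sum_H(1+\epsilon)^{|H|}p(H)<\infty. \tag{2}$$
We assume that the instance is admissible after every update.

Condition (2) is a standard equivalent form of Shearer's condition for the probabilities $(1+\epsilon)p(A)$ [SS05, KS11]. We use only the form (2). By Lemma 2.1 with $y=x/(1-x)$, it follows from the usual asymmetric condition
$$(1+\epsilon)p(A)\le x(A)\prod_{B\ne A,\ B\text{ overlaps }A}(1-x(B)),\qquad x(\cdot)\in(0,1).$$
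By Lemma 2.1 with $y=1/(d+1)$, it also follows from the symmetric condition $(1+\epsilon)e\,p\,(d+1)\le1$. Here each event has probability at most $p$ and overlaps at most $d$ others.

A *table* $Z$ gives each variable $x$ a *column* of values $Z_x[0],\dots,Z_x[kt-1]$. A *random column* consists of independent samples of $x$. A heap of events *fits* $Z$ if, for each entry, its event occurs under the assignment
$$x\mapsto Z_x[\text{number of earlier entries whose support contains }x].$$
This does not depend on the word representing the heap. If a heap fits $Z$, then so does each of its down-closed parts.

A *witness* of an instance $J$ is a pyramid $W$ over $J$ with $t\le|W|\le kt$. Its support has at most $s$ variables and is connected in the graph of its own events. Different entries of $W$ read different cells, so $W$ fits a random table with probability $p(W)$. Let $\mathcal W_x(J)$ be the set of witnesses of $J$ whose support contains $x$.

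**Lemma 2.2.** *For every admissible instance $J$ and every variable $x$,*
$$\sum_{W\in\mathcal W_x(J)}p(W)\ \le\ \pi:=\frac{3\Delta kt}{\epsilon}\,e^{-\epsilon t/3}.$$

Lemmas 2.1 and 2.2 are proved in App. A.

### 2.2 Risks

For each witness $W$ we define a distribution $Q_W$ on the subsets of $\operatorname{supp}(W)$.

Choose a spanning tree of $\operatorname{supp}(W)$ in the graph of the events of $W$, and a depth-first tour of this tree. Both are chosen by a fixed rule that depends only on $W$. The tour has fewer than $2s$ positions, so we can cut it into at most $2k^2$ segments of at most $t$ positions each. Assign each variable to the segment in which it is first visited. This partitions $\operatorname{supp}(W)$ into at most $2k^2$ *blocks*.

To sample from $Q_W$, treat the blocks independently. For each block, choose $c$ uniformly from $\{0,\dots,t\}$, and then include each of its variables independently with probability $(c+1)/(t+2)$.

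For a function $f$ of a table and a set $Y$ of variables, let $N_Yf(Z)$ be the expectation of $f$ after the columns of $Z$ in $Y$ are replaced by independent random columns. The *risks* of $W$ are the functions
$$
\varphi^0_W(Z)=\mathbf 1[W\text{ fits }Z],\qquad
\varphi^{i+1}_W=\sum_Y Q_W(Y)\,N_Y\varphi^i_W .
$$
Thus $\varphi^i_W(Z)$ is the probability that $W$ fits after $i$ rounds of redrawing a set sampled from $Q_W$. It depends only on the columns in $\operatorname{supp}(W)$. Its mean over a random table is $p(W)$, for every $i$.

### 2.3 Levels and patches

**Time.** Each update is processed in eight *steps*. The $u$th update is applied to the instance in step $8u-7$, and the new assignment is reported after step $8u$. Let $I_\tau$ be the instance after step $\tau$, with $I_\tau=\emptyset$ for $\tau\le0$.

Set $K=\max\{8,\lceil n^{1/L}\rceil\}$ and $T_j=2K^j$. There are *levels* $j=0,\dots,L$. *Phase* $a$ of level $j$ consists of the steps $aT_j+1,\dots,(a+1)T_j$. Each phase lies inside a single phase of every higher level.

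**Patches.** A *patch* has a *full height* $h^*(x)\in\{0,\dots,w\}$ for each variable $x$. Its *region* is $R=\{x:h^*(x)>0\}$. Each $x\in R$ has a *mark*, which consists of a threshold in $\{1,\dots,w\}$ and a column.

At each step the patch also has current heights $0\le h(x)\le h^*(x)$. It *covers* $x\in R$ if the threshold of $x$ is at most $h(x)$. Laying the patch over a table replaces the column of each covered variable by the column in its mark.

There is one patch $P_{j,a}$ for each level $j$ and integer $a$. For $a\le0$ its region is empty. For $a\ge1$ it goes through four consecutive phases of level $j$.

1. It is *built* during the first half of phase $a$.
2. It *rises* during phase $a+1$. Starting from height 0, we make sweeps $b=1,\dots,w$ over $R$ in a fixed order. Sweep $b$ sets $h(x)=\min\{h^*(x),b\}$, one variable at a time. We perform $\lceil w|R|/T_j\rceil$ of these *moves* per step until all are done.
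3. It *stands* during phase $a+2$, with $h=h^*$.
4. It *sinks* during phase $a+3$, by sweeps $b=w-1,\dots,0$ at the same rate. It is then discarded.

**Layers.** Let $D=3L+3$. After each step $\tau$ there are tables $Z^D_\tau,\dots,Z^0_\tau$, called *layers*. Layer $i$ has a *reference instance* $J^i_\tau$. The table $Z^D$ is fixed and arbitrary, and $J^D=\emptyset$. If $\tau$ lies in phase $a$ of level $j$, then the three layers of level $j$ are as follows.

| Layer | Table | Reference instance |
|---|---|---|
| $3j+2$ | $P_{j,a-3}$ (sinking) over $Z^{3j+3}_\tau$ | $J^{3j+3}_\tau$ |
| $3j+1$ | $P_{j,a-2}$ (standing) over $Z^{3j+2}_\tau$ | $I_{(a-2)T_j}$ |
| $3j$ | $P_{j,a-1}$ (rising) over $Z^{3j+1}_\tau$ | $I_{(a-2)T_j}$ |

Only the patches are stored. A column of any layer is found by looking through at most $D$ patches.

A patch enters and leaves this stack at height 0, and the relative order of two patches never changes. Hence a column of $Z^0$ changes only when a move is made at its variable. Step $8u$ lies in phase $4u-1$ of level 0, so $J^0_{8u}=I_{8u-6}$. This is the instance after the $u$th update.

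A *slot* is a pair $(i,F)$, where $0\le i<D$ and $F$ is a phase of level $\lfloor i/3\rfloor$. The reference instances of layers $i$ and $i+1$ are constant during $F$, and we denote them by $J^i_F$ and $J^{i+1}_F$. Each slot is occupied by one patch. The patch $P_{j,a}$ occupies three slots: layer $3j$ in phase $a+1$, layer $3j+1$ in phase $a+2$, and layer $3j+2$ in phase $a+3$.

The next lemma shows that the entire future beneath a patch is known when we start to build it.

**Lemma 2.3.** *(a) Every patch that lies beneath $P_{j,a}$ in one of its slots is built by step $aT_j$.*

*(b) If $j<L$, then during each of the phases $a+2$ and $a+3$ of level $j$, we have $J^{3j+3}=I_\sigma$ for some $\sigma$ with $aT_j-3T_{j+1}<\sigma\le aT_j$.*

*Proof.* (a) The patches of level $j$ beneath $P_{j,a}$ are built in earlier phases. Suppose that $P_{j',a'}$ with $j'>j$ is in the stack at some step up to $(a+4)T_j$. Then $(a'+1)T_{j'}<(a+4)T_j$. That patch is built by step $(a'+1)T_{j'}-T_{j'}/2$, which is less than $aT_j$ because $T_{j'}\ge8T_j$.

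(b) Let $b\in\{a+2,a+3\}$, and let phase $a'$ of level $j+1$ contain phase $b$ of level $j$. Then $\sigma=(a'-2)T_{j+1}$ and $a'T_{j+1}\le bT_j<(a'+1)T_{j+1}$. Hence $bT_j-3T_{j+1}<\sigma\le bT_j-2T_{j+1}$, which gives the claim. ∎

### 2.4 The invariants

Set
$$
\beta=(e(t+1))^{2k^2},\qquad M=1+s(w+D),\qquad \Gamma=72s^2M\beta,\qquad \theta_i=\tfrac12\Gamma^{-i}.
$$
Since $t\ge\max\{k,L,1/\epsilon\}$, we have $\ln\Gamma=O(k^2\log t)$. Therefore
$$D\ln\Gamma+\ln(6\Delta kt/\epsilon)=O(k^2L\log t+\log\Delta).$$
For a sufficiently large $C$ in (1), this is at most $\epsilon t/3$. Equivalently,
$$\pi\le\theta_D. \tag{3}$$

**Invariant 1.** *For every slot $(i,F)$ and every variable $x$,*
$$\sum_{W\in\mathcal W_x(J^i_F)}\ \max_{\tau\in F}\ \varphi^i_W(Z^i_\tau)\ \le\ \theta_i .$$

The same inequality holds trivially for layer $D$, whose reference instance is empty. For layer 0 the risks are 0 or 1, and $\theta_0=1/2$. So Invariant 1 implies that, at the end of each update, no witness of the current instance fits $Z^0$.

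The algorithm also stores a heap of events, called the *log*. The *current value* of a variable $x$ is $Z^0_x[c_x]$, where $c_x$ is the number of log entries whose support contains $x$. These values form the output assignment.

**Invariant 2.** *At the end of each update, the log is a heap over the current instance that fits $Z^0$, and no event of the instance occurs under the current values.*

## 3 The Update Algorithm, Part II: The Two Procedures

In each step, the algorithm advances the running calls to `build-patch` and performs the scheduled moves. After the eighth step of an update, it calls `repair`.

### 3.1 Procedure `build-patch`$(j,a)$

**The shape.** Consider the instances $J^i_F$ and $J^{i+1}_F$ for the three slots $(i,F)$ of $P_{j,a}$. By Lemma 2.3(b), all of them are known at step $aT_j$. In the rising and sinking slots $J^i_F=J^{i+1}_F$, so there are at most four different instances. Let $G$ be the graph of their union. Its maximum degree is less than $4k\Delta$.

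In the standing slot $J^i_F=I_{aT_j}$. Call the events of $J^i_F\setminus J^{i+1}_F$ in this slot *new*, and let $X$ be the set of their variables. Define
$$
h^*(x)=\min\big\{w,\ \max\{0,\ w+s-\operatorname{dist}_G(x,X)\}\big\},\qquad
R^+=\{x:\operatorname{dist}_G(x,X)\le w+2s\}.
$$
This determines the region $R$ and the heights at all steps, before any mark is chosen.

**Observation 3.1.** *Let $W$ be a witness of one of these instances.*

*(a) At every step, the heights of variables adjacent in $G$ differ by at most 1.*

*(b) If $W$ contains a new event, then $h^*=w$ on $\operatorname{supp}(W)$.*

*(c) If $\operatorname{supp}(W)$ meets $R$, then $\operatorname{supp}(W)\subseteq R^+$.*

*Proof.* The function $h^*$ changes by at most 1 along an edge. At any step, $h(x)=\min\{h^*(x),b_x\}$, where the numbers $b_x$ take at most two consecutive values. This gives (a). Parts (b) and (c) hold because $\operatorname{supp}(W)$ is connected in $G$ and has at most $s$ variables. ∎

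**The tests.** Let $\xi=(\xi_x)_{x\in R^+}$ denote the marks to be chosen. Marks outside $R$ have no effect and are included only for convenience. A *random mark* consists of a uniform threshold and an independent random column.

Take a slot $(i,F)$ of the patch, and a witness $W$ of $J^i_F$ whose support meets $R$. During $F$, the height of a variable in this patch changes at most $w$ times. Its column in $Z^{i+1}$ changes at most $D$ times, since each patch beneath starts or stops covering it at most once during $F$. Hence $F$ splits into at most $M$ intervals on which the heights and the columns of $Z^{i+1}$ are constant throughout $\operatorname{supp}(W)$. By Lemma 2.3(a), these intervals and columns can be computed in advance.

For each interval, pick a step $\tau$ in it and create the *test*
$$g(\xi)=\varphi^i_W(Z^i_\tau)/\theta_i,\qquad \operatorname{supp}(g)=\operatorname{supp}(W),$$
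where $Z^i_\tau$ is formed using the marks $\xi$. A test is nonnegative and depends only on the marks in its support. We create these tests for all three slots and all such witnesses. The *load* of a variable $x$ is
$$\operatorname{load}_x(\xi)=\sum_{g:\,x\in\operatorname{supp}(g)}g(\xi).$$

**The marks.** Draw independent random marks. While some load exceeds $1/2$, perform the following *resampling*.

1. Let $x$ be the first variable, in a fixed order, whose load exceeds $1/2$.
2. Among the tests whose support contains $x$, choose $g$ with probability $g(\xi)/\operatorname{load}_x(\xi)$.
3. Redraw all marks in $\operatorname{supp}(g)$.

When all loads are at most $1/2$, the patch is complete.

### 3.2 Procedure `repair`

Let $V_0$ consist of the variables of the inserted or deleted event, together with all variables at which a move was made during this update.

1. Delete from the log every entry whose past has a support that meets $V_0$. Let $V_1$ consist of $V_0$ and the variables of the deleted entries.
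2. While some event of the current instance occurs under the current values, append such an event to the log.

The log is stored as one stack of entries per variable. For the loop we keep a list of events to be checked. It initially contains the events that meet $V_1$. Whenever an event is appended, all events overlapping it are added to the list.

## 4 Analysis of the Patches

The following lemma is the core of the analysis. Its proof occupies Sections 4.1–4.3.

**Lemma 4.1.** *Conditioned on any history before the call, `build-patch`$(j,a)$ performs $r$ or more resamplings with probability at most $2^{-r}e^{|R^+|}$. The patch that it returns satisfies Invariant 1 in its three slots.*

### 4.1 Proof of Lemma 4.1, part I: One distribution dominates all gradual profiles

**Lemma 4.2.** *Let $W$ be a witness. Suppose that $h:\operatorname{supp}(W)\to\{0,\dots,w\}$ satisfies $|h(x)-h(y)|\le1$ whenever $x$ and $y$ appear in a common event of $W$. Let $P_h$ be the distribution of the set that contains each $x$ independently with probability $h(x)/w$. Then $P_h(Y)\le\beta\,Q_W(Y)$ for every $Y\subseteq\operatorname{supp}(W)$. Consequently, for every $i$,*
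$$\sum_Y P_h(Y)\,N_Y\varphi^i_W\ \le\ \beta\,\varphi^{i+1}_W .$$

*Proof.* Fix a block. Any two of its variables are joined by at most $t-1$ steps of the tour, so their heights differ by at most $t-1$. Let $c=\lceil h_{\min}/t\rceil\in\{0,\dots,t\}$, where $h_{\min}$ is the least height in the block. Then $|h(x)-ct|<t$ for every $x$ in the block. Put $q=(c+1)/(t+2)$. Since $w=t^2$,
$$
\frac{h(x)}w\le\frac{c+1}t=\Big(1+\frac2t\Big)q,
\qquad
1-\frac{h(x)}w\le\frac{t-c+1}t=\Big(1+\frac2t\Big)(1-q).
$$

The sampler for $Q_W$ picks these values of $c$ in all blocks with probability at least $(t+1)^{-2k^2}$. Given that choice, it outputs $Y$ with probability at least $(1+2/t)^{-s}P_h(Y)\ge e^{-2k^2}P_h(Y)$. Hence $Q_W(Y)\ge P_h(Y)/\beta$. The second claim follows because the functions $N_Y\varphi^i_W$ are nonnegative. ∎

### 4.2 Proof of Lemma 4.1, part II: Enforcing all the loads

The next lemma is a form of the partial resampling theorem of [HS19]. The threshold $1/2$ exceeds the allowed expected load by a factor of only $6s^2$, however many tests there are.

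**Lemma 4.3.** *Suppose that, under independent random marks, every variable has expected load at most $1/(12s^2)$. Then the loop of Section 3.1 performs $r$ or more resamplings with probability at most $2^{-r}e^{|R^+|}$.*

*Proof.* Draw in advance an infinite sequence of random marks for each variable, and let the loop use them in order. Record each resampling as the letter $(x,g)$, with support $\operatorname{supp}(g)$.

Fix a heap $H$ with $r$ entries over these letters. If the first $r$ records form $H$, then $H$ determines which marks are current when each entry is recorded. Namely, the position in the sequence of a variable is the number of earlier entries whose support contains that variable. For an entry $v$ with letter $(x,g)$, let $\gamma_v$ be the value of $g$ on the marks at these positions. Different entries read different marks. So the $\gamma_v$ are independent, and $\mathbb E\gamma_v=\mathbb Eg$.

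Condition on all the marks. The records made so far determine the next variable $x$ selected by the loop. The entries of $H$ with first component $x$ are totally ordered, because all their supports contain $x$. For the records to form $H$, the next record must be the earliest unused one of these entries.

Thus at most one word representing $H$ can be produced. Its probability is at most $\prod_v2\gamma_v$, since every selected variable has load above $1/2$. Taking the expectation over the marks gives
$$\Pr[\text{the first }r\text{ records form }H]\le2^{-r}z(H),\qquad\text{where } z(x,g)=4\,\mathbb Eg .$$

We apply Lemma 2.1 with $y=e\cdot z$. Each test gives at most $s$ letters. So the sum of $y$ over the letters whose support contains a given variable is at most $4e\,s/(12s^2)<1/s$. The sum of $y$ over the letters overlapping a given letter is therefore at most 1, and the corresponding product of the terms $1+y$ is at most $e$. This verifies the hypothesis of Lemma 2.1.

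All supports lie in $R^+$, so the sum of $y$ over all letters is at most $|R^+|$. Hence $\sum_Hz(H)\le e^{|R^+|}$. Summing the displayed bound over the heaps with $r$ entries completes the proof. ∎

### 4.3 Proof of Lemma 4.1, part III: The induction

First consider a patch with $a\le0$. By Lemma 2.3(b) and the definition of the layers, the reference instances of its slots are empty. So Invariant 1 holds in these slots.

For the other patches we use induction on the order in which their construction starts. Consider $P_{j,a}$ and one of its slots $(i,F)$. Either $i+1=D$, or $F$ is contained in the phase of a single slot of layer $i+1$. By Lemma 2.3(a), the patch in that slot has already been built. In both cases, for every $x$,
$$\sum_{W\in\mathcal W_x(J^{i+1}_F)}\ \max_{\tau\in F}\ \varphi^{i+1}_W(Z^{i+1}_\tau)\le\theta_{i+1}. \tag{4}$$

**The expected loads.** Let $g$ be a test of this slot, with witness $W$ and step $\tau$, and let $h$ be the heights at step $\tau$. Under random marks, the covered subset of $\operatorname{supp}(W)$ has distribution $P_h$, and its variables receive independent random columns. There are two cases.

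If $W$ is also a witness of $J^{i+1}_F$, then Observation 3.1(a) and Lemma 4.2 give
$$\mathbb Eg\le\beta\,\varphi^{i+1}_W(Z^{i+1}_\tau)/\theta_i .$$

Otherwise the slot is the standing slot, and $W$ contains a new event. By Observation 3.1(b), all of $\operatorname{supp}(W)$ is covered. Hence $\mathbb Eg=p(W)/\theta_i$.

Each witness gives at most $M$ tests in the slot. By (4), Lemma 2.2 and (3), the slot contributes at most
$$M\cdot\frac{\beta\theta_{i+1}+\pi}{\theta_i}\le\frac{2M\beta}{\Gamma}$$
to the expected load of any variable. The three slots together contribute at most $6M\beta/\Gamma=1/(12s^2)$.

The input of the call is fixed by step $aT_j$, and the call uses fresh randomness. Later updates do not affect it. Lemma 4.3 therefore gives the claimed tail bound.

**The invariant.** When the call returns, every load is at most $1/2$. Fix a slot $(i,F)$ of the patch and a variable $x$, and split the sum in Invariant 1 into two parts.

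For a witness $W$ whose support meets $R$, the quantity $\max_{\tau\in F}\varphi^i_W(Z^i_\tau)/\theta_i$ is the value of one of its tests. These witnesses therefore contribute at most $\theta_i/2$.

A witness $W$ whose support avoids $R$ contains no new event, so it is a witness of $J^{i+1}_F$. The tables $Z^i_\tau$ and $Z^{i+1}_\tau$ agree on its support. Lemma 4.2 with $h=0$ gives $\varphi^i_W(Z^i_\tau)\le\beta\varphi^{i+1}_W(Z^{i+1}_\tau)$. By (4), these witnesses contribute at most $\beta\theta_{i+1}\le\theta_i/2$.

The total is at most $\theta_i$, and Lemma 4.1 follows. ∎

## 5 Proof of the Worst-Case Bounds

In this section $\Psi$ denotes a quantity of the form $(2k\Delta)^{O(t^2)}$, where the hidden constant may change between occurrences.

### 5.1 Repairs are local

**Lemma 5.1.** *Procedure `repair` restores Invariant 2. It takes time $|V_0|\cdot\Psi$ and changes the values of at most $|V_0|\cdot\Psi$ variables.*

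*Proof.* Suppose that no witness of an admissible instance $J$ fits a table $Z$. We claim that in every heap over $J$ that fits $Z$, each past has fewer than $t$ entries.

Otherwise, take a minimal entry whose past has at least $t$ entries. This past consists of the entry itself and, for each of its at most $k$ variables, the past of the last earlier entry containing that variable. Its size is therefore at most $1+k(t-1)\le kt$. So it is a witness that fits $Z$, a contradiction.

In particular, every chain in such a heap has fewer than $t$ entries, and every variable appears in fewer than $t$ entries. By Invariant 1, this applies both to the old instance and table and to the new instance and table.

Every deleted entry is reached by a chain of the old log from an entry that meets $V_0$. So $V_1$ lies within distance $t$ of $V_0$ in the old graph. Hence both $|V_1|$ and the number of deleted entries are at most $|V_0|\Psi$. The remaining log is down-closed, reads no changed column, and does not contain a deleted event. It is therefore a heap over the new instance that fits the new table.

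Appending an event that occurs under the current values preserves this property. So the claim applies throughout the loop, and no column runs out of values.

An event that avoids $V_1$ is an old event whose variables have kept their values. It cannot occur until an event overlapping it is appended. This shows that the list contains every event that occurs. It also shows that every appended entry is reached by a chain from an appended entry that meets $V_1$.

All appended events thus lie within distance $t$ of $V_1$ in the new graph, and each is appended fewer than $t$ times. The loop ends within time $|V_1|\Psi$, and then no event occurs. ∎

### 5.2 The cost of the patches

**Size.** For $j<L$, Lemma 2.3(b) shows that a patch of level $j$ has at most $3KT_j$ new events. For $j=L$ it has at most $n\Delta\le\Delta T_L$. The graph $G$ has degree less than $4k\Delta$, and $w+2s\le3t^2$. Hence
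$$|R^+|\le KT_j\Psi .$$
A rising or sinking patch therefore makes at most $K\Psi$ moves per step. There are $O(t)$ levels, so $|V_0|\le K\Psi$ in every update.

**Listing witnesses.** Read backwards a word that represents a witness containing $x$. The first letter is an event within distance $s$ of $x$. Each further letter overlaps one of the at most $kt$ letters already read, so it has at most $k^2t\Delta$ choices. Since $k\log t=O(t)$, we have $(k^2t\Delta)^{kt}\le\Psi$. All witnesses and tests containing $x$ can thus be listed in time $\Psi\log n$. The factor $\log n$ pays for lookups in patches and earlier instances.

**Evaluating risks.** We have $N_YN_{Y'}=N_{Y\cup Y'}$. So $\varphi^i_W$ is the average of $N_Y\varphi^0_W$, where $Y$ is the union of $i$ independent samples from $Q_W$. The distribution of this union is computed in time $2^{O(s)}$. Each value $N_Y\varphi^0_W(Z)$ is a product, over the entries of $W$, of conditional probabilities of single events. A test is therefore evaluated in time $\Psi$.

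**Building.** Setting up the tests takes time $(|R^+|+T_jK)\Psi\log n$, including the search for the new events. A resampling affects at most $\Psi$ tests and takes time $\Psi\log n$. By Lemma 4.1, for any constant $c$ there are $O(|R^+|+\log n)$ resamplings with probability at least $1-n^{-c}$.

With that probability, a call at level $j$ takes total time at most $KT_j\Psi\log^2n$. We give it $K\Psi\log^2n$ time in each of its $T_j/2$ steps. If it has not finished by its last step, we run it to completion in that step. The schedule and the invariants are thus always respected, and only the running time can exceed its bound.

### 5.3 The main results

Each update contains the last steps of $O(L)$ calls to `build-patch`. A union bound over these calls, together with Lemma 5.1 and Section 5.2, proves the following theorem.

**Theorem 5.2.** *Let $1\le L\le\log n$ be an integer, and let $t$ be given by (1). Start from the empty instance on $n$ variables. Consider any sequence of insertions and deletions that keeps the instance admissible, chosen by an adversary that sees the entire memory of the algorithm. After $O(n)$ preprocessing, the algorithm maintains an explicit assignment with the following guarantees.*

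1. *After every update, the assignment avoids all current events.*
2. *Every update changes at most $n^{1/L}(2k\Delta)^{O(t^2)}$ variables.*
3. *For any fixed $c$, each update takes time $n^{1/L}(2k\Delta)^{O(t^2)}\log^2n$ with probability at least $1-n^{-c}$.*

*For constant $k,\Delta,\epsilon$, a suitable choice of $L$ makes both bounds $2^{O((\log n\log\log n)^{2/3})}$.*

For the last statement, note that $t=O(L\log 2L)$, and take $L=\Theta\big((\log n)^{1/3}/(\log\log n)^{2/3}\big)$.

**Remarks.** (1) On a sequence of polynomial length, the time bound holds for all updates simultaneously with high probability.

(2) Randomness is used only to find marks whose loads are at most $1/2$. Lemma 4.1 shows that such marks exist. Finding them by exhaustive search gives a *deterministic* algorithm with the same worst-case recourse, although without the time bound.

**Corollary 5.3 ($k$-SAT).** *Fix $\epsilon\in(0,1]$. Consider a CNF formula under clause insertions and deletions. Suppose that every clause has $k$ distinct variables and shares variables with at most $d$ other clauses, where $(1+\epsilon)e(d+1)\le2^k$. Then a satisfying assignment can be maintained against an adaptive adversary. With high probability, the worst-case update time is $2^{O((\log n\log\log n)^{2/3})}$ for constant $k$, and $n^{o(1)}$ for all $k\le(\log n)^{1/6}$.*

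*Proof.* The instances are admissible with $\Delta\le d+1\le2^k$. The logarithm of the update time is at most $(\log n)/L+O(k^5L^2\log^2(2kL)+\log\log n)$. For the second claim, take $L=\lceil\log\log n\rceil$. ∎

A labeling problem on graphs is *locally checkable* if it has finitely many labels and its validity at each vertex is determined by a neighborhood of constant radius.

**Corollary 5.4 (locally checkable labelings).** *Let $\mathcal G$ be a class of graphs of bounded degree that is closed under taking subgraphs and adding isolated vertices. Suppose that a randomized LOCAL algorithm solves a locally checkable problem on the $n$-vertex graphs of $\mathcal G$ in $o(\log n)$ rounds, with failure probability at most $1/n$. Then, starting from the empty graph and after $n^{1+o(1)}$ preprocessing, an explicit solution can be maintained under adaptive edge updates that stay in $\mathcal G$. With high probability, the worst-case update time is $2^{O((\log n\log\log n)^{2/3})}$.*

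*Proof.* We use the reduction of Chang and Pettie [CP19]. Take a large constant $n_0$. Let $r$ be one more than the sum of the checking radius and the number of rounds used on $n_0$ vertices. Since $r=o(\log n_0)$, we may assume that every ball of radius $2r$ has at most $\sqrt{n_0}$ vertices.

Run the algorithm on the actual graph, telling it that there are $n_0$ vertices. The ball of radius $r$ around a vertex $v$, padded with isolated vertices, is an $n_0$-vertex graph in $\mathcal G$. So the output is invalid at $v$ with probability at most $1/n_0$. There are finitely many types of balls. We can therefore truncate the random strings of the vertices to constant length while keeping this probability at most $2/n_0$.

Take these strings as the variables and the local failures as the events. Each event overlaps at most $\sqrt{n_0}$ events, so for large $n_0$ the instance is admissible with $\epsilon=1$. The preprocessing inserts the $n$ events of the empty graph.

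An edge update replaces $O(1)$ events. We delete the old events before inserting the new ones, so every intermediate instance is admissible. The edge update and each changed variable affect $O(1)$ labels. Theorem 5.2 completes the proof. ∎

## 6 Two Implementation Conventions

**Earlier instances.** We assumed that the events containing a variable in an earlier instance $I_\sigma$ can be listed with a logarithmic overhead. For this, each variable keeps the time-stamped versions of its event list in a balanced search tree. We also keep the list of recent updates. The new events of a patch are read from this list when $j<L$, and are found by scanning all variables when $j=L$.

Only the instances of the last $O(T_L)$ steps are ever needed, and $T_L\le2\cdot8^Ln=n^{O(1)}$. Older versions and discarded patches are freed gradually. Patches are also stored in search trees, so every lookup takes $O(\log n)$ time, regardless of the length of the update sequence.

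**Arithmetic.** We charged unit time for arithmetic on probabilities and for flipping a biased coin. Suppose that the input probabilities are rationals with $O(\log n)$ bits. Then every risk and load is a rational with $\Psi\log n$ bits. Exact arithmetic, and exact sampling by rejection, multiply the time bound by $\Psi\operatorname{polylog}n$ with high probability. This changes only the hidden constant and the power of $\log n$ in Theorem 5.2.

## 7 Discussion and Open Problems

We have shown that every bounded-degree LLL instance with constant slack can be maintained in subpolynomial worst-case time against an adaptive adversary. We do not reach the polylogarithmic bound known in the amortized setting. Each layer uses up part of the slack, so more levels require wider boundaries, and the volume of a boundary can be exponential in its width. Is polylogarithmic worst-case update time possible?

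Our bound is exponential in a polynomial of $k$, whereas the amortized bound of [HMR+26] is polynomial in $k$ and the degree. The present method therefore does not cover applications with large events.

Finally, the only randomized part of the algorithm is the static search of Lemma 4.3. A deterministic algorithm for that search with running time $|R^+|\cdot n^{o(1)}$ would give deterministic subpolynomial worst-case update time.

## Appendix A: Counting Heaps

The arguments here use standard tools from [Vie86, KS11] and are included for completeness.

**Proof of Lemma 2.1.** Repeatedly remove all maximal entries of a heap, and let $S_1,S_2,\dots$ be the sets of letters removed. The letters within one set do not overlap, so this sequence determines the heap. Every letter of $S_{i+1}$ overlaps some letter of $S_i$.

We show by induction on $r$ that the heaps with $S_1=S$ and at most $r$ nonempty sets have total weight at most $\prod_{A\in S}y(A)$. This is clear for $r=0$. Let $N(S)$ be the set of letters that overlap a letter of $S$. By the induction hypothesis, the total weight for $r+1$ is at most
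$$
\prod_{A\in S}z(A)\sum_{S'\subseteq N(S)}\ \prod_{B\in S'}y(B)
\ \le\ \prod_{A\in S}\Big(z(A)\prod_{B\text{ overlaps }A}(1+y(B))\Big)
\ \le\ \prod_{A\in S}y(A).
$$
Summing over $S$ and letting $r\to\infty$ proves the lemma. ∎

**Proof of Lemma 2.2.** We first bound the pyramids with a given apex, and then the pyramids that contain a given event.

*A given apex.* Call a pyramid with apex $A$ *prime* if $A$ occurs in it only once. The occurrences of $A$ in any heap are totally ordered. Taking the differences of their successive pasts writes a pyramid with apex $A$ as a concatenation of primes. Conversely, in a concatenation of primes, the past of the $i$th occurrence of $A$ consists of the first $i$ factors. So the factorization is unique.

For any nonnegative weights, the total weight of the pyramids with apex $A$ is therefore $\sum_{r\ge1}f^r$, where $f$ is the total weight of the primes. Under the weights $(1+\epsilon)p$, condition (2) forces $f<1$. Every prime has at least one entry, so under the weights $(1+\epsilon/2)p$ we have $f\le(1+\epsilon/2)/(1+\epsilon)$. Thus
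$$\sum_{W\text{ with apex }A}(1+\epsilon/2)^{|W|}p(W)\le\frac{2+\epsilon}{\epsilon}\le\frac3\epsilon. \tag{5}$$

*Moving the apex.* Give each event $A$ a formal variable $z_A$. Let $\mathcal H$ be the generating series of all heaps, and $\mathcal P_A$ that of the pyramids with apex $A$. A heap with a distinguished occurrence of $A$ splits into the past of that occurrence, followed by an arbitrary heap. This is a bijection, so $z_A\,\partial\mathcal H/\partial z_A=\mathcal P_A\mathcal H$. Equivalently,
$$\mathcal P_A=z_A\frac{\partial}{\partial z_A}\log\mathcal H .$$

Fix a vector $\nu$ of multiplicities of events, and let $c_\nu$ be the coefficient of $z^\nu$ in $\log\mathcal H$. There are exactly $\nu_Ac_\nu$ pyramids with multiplicities $\nu$ and apex $A$. Hence there are $|\nu|c_\nu$ pyramids with multiplicities $\nu$ in total, where $|\nu|=\sum_A\nu_A$. If $\nu_B\ge1$, this is at most $|\nu|$ times the number with apex $B$. All these pyramids have the same weight.

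Witnesses have between $t$ and $kt$ entries. By (5), the witnesses that contain a given event $B$ therefore have total probability at most
$$kt\cdot(1+\epsilon/2)^{-t}\cdot\frac3\epsilon\ \le\ \frac{3kt}{\epsilon}\,e^{-\epsilon t/3}.$$
Summing over the at most $\Delta$ events $B$ that contain $x$ proves the lemma. ∎
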